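\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\ol{\overline}
\def\swr{\overline{\mathrm{sw}}}

\title[The Swan conductor on a rigid disc]{The Swan conductor of an $\mathbb{F}_{\ell}$-sheaf on a rigid disc, without semi-stable reduction}
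\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a lisse \'etale sheaf of $\mathbb{F}_\ell$-modules on the rigid unit disc over a complete discrete valuation field whose residue field is algebraically closed of characteristic $p\neq\ell$. We give a short valuation-theoretic proof of A.~Bah's theorem that the Abbes-Saito Swan conductor of $\F$ is a continuous, piecewise linear function of the logarithmic radius, with finitely many slopes, all integers. We determine its right derivative at every radius. It is the sum of Bah's expression in terms of the characteristic cycle and of a residual Swan conductor. The latter vanishes at all but finitely many radii, and an example shows that it cannot be left out.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{}
Throughout, $K$ is a field complete for a discrete valuation $v$, with uniformizer $\pi$ and $v(\pi)=1$. Its residue field $k$ is algebraically closed of characteristic $p>0$. On a valued extension of $K$, we still write $v$ for the valuation, and $b\mapsto\ol b$ for the reduction map. We fix a finite field $\Lambda$ of characteristic $\ell\neq p$ and a nontrivial character $\psi:\mathbb{F}_p\to\Lambda^\times$.

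\subsection{}\label{AS}
Let $E$ be a complete discrete valuation field with uniformizer $\varpi$, whose residue field $\kappa$ is finitely generated over $k$. As $\kappa$ may be imperfect, the ramification of $E$ is measured by the logarithmic filtration $(G^r_{E,\log})$ of Abbes and Saito on its absolute Galois group \cite{AS1}. The wild inertia group is $P_E=G^{0+}_{E,\log}$. For $r>0$, the quotient $G^r_{E,\log}/G^{r+}_{E,\log}$ is central in $P_E/G^{r+}_{E,\log}$ and killed by $p$. To a nontrivial $\mathbb{F}_p$-valued character $\chi$ of this quotient, the refined Swan conductor attaches a nonzero form $\rsw(\chi)(\varpi^r)\in\Omega^1_\kappa(\log)\otimes_\kappa\ol\kappa$ \cite{AS2, Sai1, Sai2}.

A finite dimensional $\Lambda$-representation $V$ of a finite Galois group over $E$ is the direct sum of $V^{(0)}=V^{P_E}$ and of subspaces $V^{(r)}_\chi$ on which $G^r_{E,\log}$ acts by $\psi\circ\chi$. Its \emph{Swan conductor} and its \emph{characteristic cycle} \cite{Hu} are
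\begin{equation}
\sw^{\rm AS}(V)=\sum_{r,\chi}r\dim V^{(r)}_\chi,\qquad
\CC_\psi(V)=\bigotimes_{r,\chi}\big(\rsw(\chi)(\varpi^r)\big)^{\otimes\dim V^{(r)}_\chi}.
\end{equation}
Neither is changed by an unramified extension of $E$ or by a finite extension of $\Lambda$.

\subsection{}\label{Setting}
Let $\F$ be a lisse \'etale sheaf of $\Lambda$-modules on $D=\Sp(K\{\xi\})$. It is given by a finite \'etale Galois cover $X\to D$, of group $G$, and a $\Lambda$-representation $M$ of $G$ \cite[2.10]{deJ}. For a real number $t\geq0$, consider the Gauss valuation
\[
v_t\Big(\sum g_i\xi^i\Big)=\min_i\,(v(g_i)+it).
\]

Suppose that $t$ is rational. Let $K'/K$ be a finite extension, $\varpi$ a uniformizer of $K'$, and $a\in K'$ an element of valuation $t$. The completion $E$ of $\Frac(K'\{\xi\})$ for $v_t$ has residue field $\kappa=k(\ol T)$, where $T=\xi/a$. Let $L$ be one of the fields of which $\O(X)\otimes_{\O(D)}E$ is the product. We view $M$ as a representation of $\Gal(L/E)\subset G$. We take $K'$ so large that $L/E$ has ramification index one, as the reduced fiber theorem allows \cite{BLR}, and that $p$ is not a uniformizer of $K'$. The inertia group $I$ of $L/E$ is then a $p$-group, so that $M^{(0)}=M^I$.

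Put $m=\dim M/M^{(0)}$. One has $\CC_\psi(M)=b\,({\rm d}\ol T)^{\otimes m}$ for some $b\in\ol\kappa^\times$ (see the proof of \ref{Comparison}). We set $\ord(\CC_\psi(M))=\ord(b)$, where $\ord$ is any extension to $\ol\kappa$ of the order of vanishing at $\ol T=0$. (In fact $b\in\kappa$ \cite[10.5]{Hu}, but we will not use this.) The functions studied by Bah \cite[1.8--1.9]{Bah} are
\begin{equation}
\sw_{\rm AS}(\F,t)=v(\varpi)\sw^{\rm AS}(M),\qquad
\varphi_s(\F,t)=-\ord(\CC_\psi(M))-m.
\end{equation}
He defines them over the completed maximal unramified extension of $E$, which gives the same values. The factor $v(\varpi)$ expresses his normalization $v(\pi)=1$.

We need one more invariant. The representation $M^{(0)}$ is unramified, so it is a representation of the absolute Galois group of $k(\ol T)$. We denote by $\swr(\F,t)\in\Z_{\geq0}$ its classical Swan conductor at $\ol T=0$.

\begin{thm}\label{Main}
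With the notation of {\rm\ref{Setting}}, the following statements hold.
\begin{enumerate}
\item[(i)] The function $\sw_{\rm AS}(\F,\cdot):\Q_{\geq0}\to\Q$ is continuous and piecewise linear. It has finitely many break points, which are rational, and its slopes are integers.
\item[(ii)] For every $t\in\Q_{\geq0}$, its right derivative is
\begin{equation}\label{Slope}
\frac{d}{dt}\sw_{\rm AS}(\F,t+)=\varphi_s(\F,t)+\swr(\F,t).
\end{equation}
\item[(iii)] Outside a finite subset of $\Q_{\geq0}$, we have $\swr(\F,t)=0$, and $\varphi_s(\F,\cdot)$ is locally constant and equal to the derivative of $\sw_{\rm AS}(\F,\cdot)$.
\end{enumerate}
\end{thm}

The proof also shows that the three functions do not depend on the choices made in \ref{Setting}.

\subsection{}
Theorem \ref{Main} is \cite[Theorem 1.9]{Bah}, with one correction. There, the right derivative is asserted to be $\varphi_s(\F,t)$ at \emph{every} $t$. By \eqref{Slope}, this is true exactly when $\swr(\F,t)=0$, and Example \ref{Example} exhibits a lisse sheaf with $\swr(\F,0)=1$. So the finite exceptional set in (iii) cannot be removed. The extra term is lost in \cite[(7.19.2)]{Bah}, where a conductor attached to a valuation of rank two is identified with that of the restriction to $I$. A term of the same kind occurs in Hu's form of the Deligne-Kato formula \cite[\S11]{Hu}.

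\subsection{}
The first result of this type is L\"utkebohmert's theorem on the discriminant of a cover \cite{Lut}, which rests on semi-stable reduction. Ramero \cite{Ram} treated sheaves, using Huber's conductors \cite{Hub}. For the different and the higher ramification of covers of Berkovich curves, see \cite{CTT, Tem}.

Bah starts from L\"utkebohmert's theorem. He relates its slopes to Kato's conductors \cite{K1} by a nearby cycle formula, whose proof involves compactifying a formal model, algebraizing it and approximating the cover. He then passes to arbitrary representations by Artin induction, and to the theory of Abbes and Saito through \cite{K2} and \cite[10.4]{Hu}. The sequel \cite{Bah2} extends the method to annuli and proves convexity, which we do not discuss.

The argument closest to ours is due to Wewers \cite[2.10--2.11]{Wew}. If $\sigma$ is an automorphism of an annulus with coordinate $z$, the valuation of $\sigma(z)/z-1$ can be followed explicitly as the radius varies. He observes that the piecewise linearity of Huber's conductors results from this, once semi-stable reduction has cut the cover into annuli.

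\subsection{}
Our starting point is that these annuli are not needed. A radius $t$ and a side of $t$ determine a valuation $\nu$ of rank two on the function field of the cover. A Newton polygon argument deforms $\nu$, on any given finite set of functions, into real valuations lying over the nearby radii (\ref{Deformation}). Hence a single function $z$ computes the conductor at $t$ and at all nearby radii on that side, and the conductor is affine there. We work over a field with value group $\R$, a familiar device in non-archimedean geometry, so that this applies to every real $t$. Finiteness then comes from the compactness of an interval. Lastly, over a field with value group $\frac1e\Z$, the same $z$ is a uniformizer of a totally ramified extension at the radius $t+\frac1e$. The slope is therefore an integer because classical Swan conductors are.

Besides the facts that enter the definitions above, we use three results, each about a single valued field: the stability theorem of Grauert and Remmert (\ref{Stability}), the integrality of the classical Swan conductor (\ref{Classical}), and Hu's formula for the refined Swan conductor of one character (\ref{HuFormula}). The last one is an ingredient of the comparison theorem \cite[10.4]{Hu} quoted in \cite{Bah}.

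\subsection{}
Section \ref{Gauss} attaches a conductor with two components to each real radius. Section \ref{Cycles} identifies these components at rational radii. Section \ref{Var} contains the deformation argument. In section \ref{Proof}, we conclude and give the example.

\section{Conductors at a Gauss valuation.}\label{Gauss}

\subsection{}\label{Fields}
Fix a complete algebraically closed valued extension $C$ of $K$ with value group $\R$ and residue field $k$. To obtain one, adjoin to $K$ variables whose valuations form a $\Q$-basis of $\R/\Q$, and complete an algebraic closure. By a \emph{base field}, we mean a closed subfield $K'$ of $C$ containing $K$.

Let $K'$ be a base field and $t\geq0$ an element of $v(K'^\times)$. Let $E=E_{K',t}$ be the completion of $\Frac(K'\{\xi\})$ for $v_t$. A \emph{coordinate at $t$} is an element
\[
T=(\xi/a)^\varepsilon,\qquad a\in K',\quad v(a)=t,\quad\varepsilon=\pm1.
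\]
The field $E$ is the completion of $K'(T)$ for the Gauss valuation with $v(T)=0$. Its value group is $v(K'^\times)$ and its residue field is $\kappa=k(\ol T)$.

The algebra $\O(X)\otimes_{\O(D)}E$ is a product of fields, permuted transitively by $G$. Let $L$ be one of them and $\lambda$ its residue field. The extension $L/E$ is Galois, and its group is the stabilizer of $L$ in $G$. We call $K'$ \emph{$t$-admissible} if $[L:E]=[\lambda:\kappa]$. In that case $v(L^\times)=v(K'^\times)$. The fields $K'$ of \ref{Setting} are $t$-admissible.

When $K'$ is enlarged, $[L:E]$ cannot increase and $[\lambda:\kappa]$ cannot decrease, while $[\lambda:\kappa]\leq[L:E]$ always holds. So a base field containing a $t$-admissible one is $t$-admissible, with the same Galois group and the same $\lambda$.

\begin{thm}[{Grauert-Remmert, \cite[5.3.2/1 and \S3.6]{BGR}}]\label{Stability}
Every finite extension of the completion of $C(T)$ for the Gauss valuation has the same degree as its residue extension. In particular, $C$ is $t$-admissible for every real $t\geq0$.
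\end{thm}

\subsection{}\label{Parameter}
Let $K'$ be $t$-admissible and $T$ a coordinate at $t$. Choose an extension $\ord$ to $\ol\kappa\supset\lambda$ of the $\ol T$-adic valuation of $\kappa$, with $\ord(\ol T)=1$. For $b\in L^\times$, choose $b_0\in K'$ with $v(b_0)=v(b)$ and put
\begin{equation}
\nu(b)=\big(v(b),\ \ord(\ol{b/b_0})\big).
\end{equation}
This does not depend on $b_0$, and $\nu$ is a valuation with values in $\R^2$, ordered lexicographically. We indicate the two components of a pair by the superscripts $\alpha$ and $\beta$.

Let $H\subset\Gal(L/E)$ be the stabilizer of $\nu$, and $I\subset H$ the inertia group of $v$, that is, the kernel of the action on $\lambda$. Put $q=|I|$ and write $\ord(\lambda^\times)=\frac1d\Z$. A \emph{parameter} is an element $z\in L$ with $\nu(z)=(0,1/d)$. We fix one and, following Kato \cite{K1} and Huber \cite{Hub}, we set
\begin{equation}
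j(\sigma)=\nu\big(\sigma(z)/z-1\big),\qquad\sigma\in H-\{1\}.
\end{equation}
The next lemma shows in particular that $\sigma(z)\neq z$. Let $\kappa'$ be the separable closure of $\kappa$ in $\lambda$, and put $u=\ol z^{\,q}$.

\begin{lem}\label{Structure}
\begin{enumerate}
\item[(i)] The integer $q$ is a power of $p$, and $|H|=d$. The element $u$ is a uniformizer of $\kappa'$ for $\ord$, and $H/I$ is the Galois group of the completion of $\kappa'/\kappa$ for $\ord$.
\item[(ii)] We have $\O_L=\O_{L^I}[z]$. For $\sigma\in I-\{1\}$, we have $j^\alpha(\sigma)=\min_{b\in\O_L}v(\sigma(b)-b)$.
\item[(iii)] For $\sigma\in H-I$, we have $j(\sigma)=\big(0,\frac1q\ord(\sigma(u)/u-1)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $L^I$ has residue field $\kappa'$, and $\Gal(L^I/E)=\Gal(\kappa'/\kappa)$ \cite[V, \S2]{Bou}. By admissibility, $q$ is thus the degree of the purely inseparable extension $\lambda/\kappa'$. Since $\lambda$ is a function field in one variable over a perfect field, $[\lambda:\lambda^q]=q$, whence $\kappa'=\lambda^q$. So $u$ is a uniformizer of $\kappa'$, and $\ord$ has ramification index $d/q$ in $\kappa'/\kappa$. Its decomposition group is $H/I$, and it has order $d/q$ because $k$ is algebraically closed. This gives (i).

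The orders of $1,\ol z,\dots,\ol z^{\,q-1}$ are distinct modulo $\ord(\kappa'^\times)$. These elements are therefore linearly independent over $\kappa'$, and $1,z,\dots,z^{q-1}$ is a basis of $\O_L$ over $\O_{L^I}$. Hence, for $\sigma\in I$, the element $\sigma(z)-z$ divides every $\sigma(b)-b$, which gives (ii). For $\sigma\in H-I$, we have $(\sigma(\ol z)/\ol z-1)^q=\sigma(u)/u-1$, and this is nonzero by (i). This gives (iii).
\end{proof}

\subsection{}\label{Classical}
Let $V$ be a representation of a finite group $J$ over a finite extension of $\Lambda$, and $\tr_V$ its complex-valued Brauer character. We put $\theta_V(\sigma)=\dim V-\tr_V(\sigma)$ if the order of $\sigma\in J$ is a power of $p$, and $\theta_V(\sigma)=0$ otherwise.

Suppose that $J$ is the Galois group of an extension of complete discrete valuation fields with the same residue field, of characteristic $p$ and not necessarily perfect. Let $y$ be a uniformizer of the larger field, and $w$ the valuation, normalized on the smaller one. Then $w(\sigma(y)/y-1)=0$ unless the order of $\sigma$ is a power of $p$. The classical Swan conductor of $V$ is
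\begin{equation}\label{ClassicalSwan}
\sum_{\sigma\in J-\{1\}}\theta_V(\sigma)\,w\big(\sigma(y)/y-1\big),
\end{equation}
and it is an integer (\cite[VI, \S2]{Se1}, \cite[19.1--19.3]{Se2}).

\subsection{}\label{Delta}
In the situation of \ref{Parameter}, we define by analogy
\begin{equation}\label{Sw}
\Sw(M)=\sum_{\sigma\in H-\{1\}}\theta_M(\sigma)\,j(\sigma).
\end{equation}
By \ref{Structure}, its first component is
\begin{equation}
\delta(t)=\sum_{\sigma\in I-\{1\}}\theta_M(\sigma)\min_{b\in\O_L}v(\sigma(b)-b).
\end{equation}
This expression does not involve $T$, $\ord$ or $z$. It is independent of $L$, since $\theta_M$ is a class function on $G$. It is also independent of $K'$: by \ref{Fields}, passing to $C$ does not change $H$, and $z$ remains a parameter. In view of \ref{Stability}, we have defined a function $\delta$ on the whole of $\R_{\geq0}$.

\section{Comparison with the characteristic cycle.}\label{Cycles}

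We quote the following computation from \cite[\S5]{Hu}. The formula is the case $|Z|=p$ of Theorem 5.9 there, in whose notation $u=-\ol a_0$.

\begin{thm}[Hu]\label{HuFormula}
Let $E$ and $\varpi$ be as in {\rm\ref{AS}}, and assume that $p$ is not a uniformizer of $E$. Let $L/E$ be a finite Galois extension of group $J\neq\{1\}$ and of ramification index one. Assume that its residue extension is purely inseparable and generated by the reduction of some $z\in\O_L$. For $\sigma\in J-\{1\}$, write $z-\sigma(z)=\varpi^{n_\sigma}b_\sigma$ with $b_\sigma\in\O_L^\times$, and put
\[
n=\max_{\sigma\neq1}n_\sigma,\qquad c=n+\sum_{\sigma\neq1}n_\sigma,\qquad
Z=\{1\}\cup\{\sigma\mid n_\sigma=n\},\qquad u=\ol z^{\,|J|}.
\]
Then the images of $G^c_{E,\log}$ and $G^{c+}_{E,\log}$ in $J$ are $Z$ and $\{1\}$. If $\chi:Z\to\mathbb{F}_p$ is an isomorphism and $\chi(\tau)=1$, then
\begin{equation}\label{rsw}
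\rsw(\chi)(\varpi^c)=\frac{{\rm d}u}{\ol b_\tau^{\,p}\prod_{\sigma\in J-Z}\ol b_\sigma}.
\end{equation}
\end{thm}

\subsection{}
For the rest of this section, $t$ is rational, and $K'$, $\varpi$ and $T=\xi/a$ are as in \ref{Setting}. We use the notation of \ref{Parameter}. The following lemma is a variant of an argument of Tate \cite[IV, \S1, Prop.~3]{Se1}.

\begin{lem}\label{Tate}
Let $N$ be a normal subgroup of $I$ and $z_N=\prod_{\tau\in N}\tau(z)$. Then $\ol z_N=\ol z^{\,|N|}$ and $\O_{L^N}=\O_{L^I}[z_N]$. For $\sigma\in I-N$, we have
\[
\nu\big(\sigma(z_N)/z_N-1\big)=\sum_{\tau\in N}j(\sigma\tau).
\]
\end{lem}

\begin{proof}
As $N$ acts trivially on $\lambda$, we have $\ol z_N=\ol z^{\,|N|}$. This element has degree $q/|N|=[L^N:L^I]$ over $\kappa'$, so $\O_{L^N}=\O_{L^I}[z_N]$. The polynomial $P(Y)=\prod_{\tau\in N}(Y-\tau(z))$ reduces to $Y^{|N|}-\ol z_N$. Hence $P=Y^{|N|}\pm z_N+\varpi Q$ with $Q\in\O_{L^N}[Y]$. The coefficients of $\sigma Q-Q$ are divisible by $\sigma(z_N)-z_N$. Therefore, for some $b\in\O_L$,
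\[
\prod_{\tau\in N}(z-\sigma\tau(z))=(\sigma P-P)(z)=\pm(\sigma(z_N)-z_N)(1+\varpi b).
\]
Apply $\nu$ and subtract $|N|\nu(z)=\nu(z_N)$.
\end{proof}

\begin{prop}\label{Comparison}
We have $\Sw(M)=\big(\sw_{\rm AS}(\F,t),\ \varphi_s(\F,t)+\swr(\F,t)\big)$.
\end{prop}

\begin{proof}
We split the sum \eqref{Sw} into the terms with $\sigma\in I$ and the others.

\emph{The terms with $\sigma\in I$.} Let $V$ be a representation of $I=\Gal(L/L^I)$ and $m_V=\dim V/V^I$. We claim that $\CC_\psi(V)=b_V(\dlog u)^{\otimes m_V}$ for some $b_V\in\ol\kappa^\times$, and that
\begin{equation}\label{Inertia}
\sum_{\sigma\in I-\{1\}}\theta_V(\sigma)j(\sigma)=\big(v(\varpi)\sw^{\rm AS}(V),\ -\ord(b_V)\big).
\end{equation}
The claim is compatible with direct sums and is clear for trivial $V$. Since $I$ is a $p$-group, we may enlarge $\Lambda$ and assume that $V$ is absolutely irreducible and nontrivial. Let $N$ be its kernel. By \ref{Tate}, replacing $(L,I,z)$ with $(L^N,I/N,z_N)$ changes neither $u$ nor the left side of \eqref{Inertia}. So we may assume that $V$ is faithful.

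We apply \ref{HuFormula} to $L/L^I$. The group $Z$ is central in $I$ and killed by $p$ (\ref{AS}). By Schur's lemma, it acts on $V$ by a faithful character $\psi\circ\chi$. Thus $|Z|=p$ and $V=V^{(c)}_\chi$. Let $\chi(\tau)=1$. Since $I$ acts trivially on the residue field, the identity
\[
z-\sigma\tau(z)=(z-\sigma(z))+\sigma(z-\tau(z))
\]
shows that $j(\sigma\tau)=j(\sigma)$ for $\sigma\notin Z$, and that $\ol b_{\tau^i}=i\,\ol b_\tau$ for $0<i<p$. So $j$ is constant on each nontrivial coset of $Z$, and on $Z-\{1\}$. The sum of $\tr_V$ over such a coset is $0$, and its sum over $Z-\{1\}$ is $-\dim V$. The left side of \eqref{Inertia} is therefore
\[
\dim V\cdot\Big(j(\tau)+\sum_{\sigma\in I-\{1\}}j(\sigma)\Big)
=\dim V\cdot\Big(p\,j(\tau)+\sum_{\sigma\in I-Z}j(\sigma)\Big).
\]
As $j(\sigma)=\big(n_\sigma v(\varpi),\ord(\ol b_\sigma/\ol z)\big)$ and $u=\ol z^{\,|I|}$, this equals
\[
\dim V\cdot\Big(c\,v(\varpi),\ \ord\big(u^{-1}\,\ol b_\tau^{\,p}\textstyle\prod_{\sigma\in I-Z}\ol b_\sigma\big)\Big).
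\]
The claim now follows from \eqref{rsw}. Since $L^I/E$ is unramified, it computes the invariants of $M$ when we take $V=M|I$.

\emph{The terms with $\sigma\notin I$.} Let $\rho\in H/I$ be nontrivial. If its order is not a power of $p$, then $\ord(\rho(u)/u-1)=0$. Otherwise, the coset $\rho$ generates a $p$-group containing $I$, and the restriction of $M$ to that group lifts to characteristic zero. Hence the average of $\tr_M$ over the coset is $\tr_{M^I}(\rho)$, and the average of $\theta_M$ is $m+\theta_{M^I}(\rho)$. By \ref{Structure}(iii), the terms with $\sigma\notin I$ contribute nothing to $\Sw^\alpha(M)$, and their contribution to $\Sw^\beta(M)$ is
\begin{equation}\label{Residual}
\sum_{\rho\neq1}\big(m+\theta_{M^I}(\rho)\big)\ord\big(\rho(u)/u-1\big)
=m\ord\Big(\frac{\dlog\ol T}{\dlog u}\Big)+\swr(\F,t).
\end{equation}
Here we used \eqref{ClassicalSwan}, the equality $\ord(\ol T)=|H/I|\ord(u)$, and the formula $\ord({\rm d}\ol T/{\rm d}u)=\sum_{\rho\neq1}\ord(\rho(u)-u)$ for the different \cite[III, \S7 and IV, \S1]{Se1}.

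Finally, write $\CC_\psi(M)=b\,({\rm d}\ol T)^{\otimes m}$. Then $b_M=b\,\ol T^m(\dlog\ol T/\dlog u)^m$. Adding \eqref{Inertia} and \eqref{Residual} gives $\Sw^\alpha(M)=\sw_{\rm AS}(\F,t)$ and $\Sw^\beta(M)=-\ord(b)-m+\swr(\F,t)$.
\end{proof}

\section{Variation of the radius.}\label{Var}

\subsection{}\label{Germs}
Let $t\geq0$ be a real number, $K'$ a $t$-admissible base field, and $T=(\xi/a)^\varepsilon$ a coordinate at $t$, with $\varepsilon=1$ if $t=0$. We keep the notation of \ref{Parameter} and consider the radii $t+\varepsilon h$ for small $h>0$.

Put $F=\Frac(K'\{\xi\})$, and let $F'$ be the image of $\O(X)\otimes_{\O(D)}F$ in $L$. It is a dense subfield of $L$, Galois over $F$ with group $G'\subset G$. The stabilizer of $v|F'$ in $G'$ is $\Gal(L/E)$, so the stabilizer of $\nu|F'$ is $H$. For $b\in F'^\times$, put
\[
\nu_h(b)=\nu^\alpha(b)+h\,\nu^\beta(b).
\]
The map $\nu_h:F'^\times\to\R$ is a group homomorphism. For fixed $b$ and small $h>0$, the number $\nu_h(b)$ has the same sign as $\nu(b)$. Moreover, for fixed $g\in F^\times$ and small $h>0$, we have
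\begin{equation}\label{Downstairs}
v_{t+\varepsilon h}(g)=\nu_h(g).
\end{equation}
Indeed, we may assume that $g=\sum g_i(\xi/a)^i$ lies in $K'\{\xi\}$. Then $\nu(g)$ is the least of the pairs $(v(g_i),\varepsilon i)$, while $v_{t+\varepsilon h}(g)$ is the least of the numbers $v(g_i)+\varepsilon ih$. As $g$ converges on $D$, a fixed finite set of indices computes these minima for all small $h$.

\begin{lem}\label{Deformation}
Let $b_1,\dots,b_n\in F'^\times$. For every sufficiently small $h>0$, there is a real valuation $w_h$ of $F'$ extending $v_{t+\varepsilon h}$ such that $w_h(b_i)=\nu_h(b_i)$ for all $i$.
\end{lem}

\begin{proof}
Consider first a single element $b$, with minimal polynomial $\sum g_iY^i$ over $F$. Since $\sum g_ib^i=0$, the minimum of the $\nu(g_ib^i)$ is attained at two indices at least. For small $h$, the same indices minimize $\nu_h(g_ib^i)=v_{t+\varepsilon h}(g_i)+i\nu_h(b)$. So $-\nu_h(b)$ is a slope of the Newton polygon of $\sum g_iY^i$ for $v_{t+\varepsilon h}$. If $w$ is any extension of $v_{t+\varepsilon h}$ to $F'$, we thus have $w(\sigma(b))=\nu_h(b)$ for some $\sigma\in G'$. We take $w_h=w\circ\sigma$.

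We reduce to this case by projections in general position, in the spirit of Bieri and Groves \cite{BG}. Apply it to each of the elements
\[
b_1\,b_2^{\,x}\,b_3^{\,x^2}\cdots b_n^{\,x^{n-1}},\qquad x=1,2,\dots,n|G'|,
\]
and fix $h$ small enough for all of them. The valuation $v_{t+\varepsilon h}$ has at most $|G'|$ extensions to $F'$, so one extension $w_h$ serves for $n$ values of $x$. The polynomial $\sum_i(w_h(b_i)-\nu_h(b_i))Y^{i-1}$ has degree less than $n$ and vanishes at these $n$ values. It is therefore zero.
\end{proof}

\begin{prop}\label{Local}
We keep the notation of {\rm\ref{Germs}}, and form $\Sw(M)$ at the radius $t$ with the coordinate $T$.
\begin{enumerate}
\item[(i)] For small $h>0$, we have $\delta(t+\varepsilon h)=\delta(t)+h\Sw^\beta(M)$.
\item[(ii)] For small $h>0$, the residue extension at the radius $t+\varepsilon h$, over the base field $C$, has separable degree prime to $p$.
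\item[(iii)] If $K'/K$ is finite, then $\Sw^\beta(M)\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
By density, we may take the parameter $z$ in $F'$. We have $\nu(z^d/T)=0$, and the residue field of $\nu$ is the algebraically closed field $k$. After multiplying $z$ by a unit of $\O_{K'}$, we may thus assume that $\nu(z^d/T-1)>0$. For each $\sigma\in G'-H$, choose $y_\sigma\in F'^\times$ with $\nu(\sigma(y_\sigma)/y_\sigma)\neq0$. Apply \ref{Deformation} to the nonzero elements among
\[
z,\qquad z^d/T-1,\qquad\sigma(z)/z-1\ \ (\sigma\in H),\qquad\sigma(y_\sigma)/y_\sigma\ \ (\sigma\in G'-H).
\]
For all small $h>0$, we get an extension $w_h$ of $v_{t+\varepsilon h}$ which is fixed by no element of $G'-H$, and which satisfies
\begin{gather}
w_h(z)=h/d,\qquad w_h(z^d/T-1)>0,\label{Root}\\
\sum_{\sigma\in H-\{1\}}\theta_M(\sigma)\,w_h\big(\sigma(z)/z-1\big)=\delta(t)+h\Sw^\beta(M).\label{Affine}
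\end{gather}

Let $K''\supset K'$ be a base field with $h\in v(K''^\times)$, and put $E_h=E_{K'',t+\varepsilon h}$. Let $L_h$ be a compositum of $E_h$ and of the completion of $(F',w_h)$, over the completion of $(F,v_{t+\varepsilon h})$. It is a factor of $\O(X)\otimes_{\O(D)}E_h$, and its valuation induces $w_h$ on $F'$. Its Galois group is a subgroup of $G'$ fixing $w_h$. Hence
\begin{equation}\label{Bound}
\Gal(L_h/E_h)\subset H,\qquad[L_h:E_h]\leq d.
\end{equation}
We make two choices of $K''$.

First, take $K''=C$ and $\gamma\in C$ with $v(\gamma)=h/d$. Then $T_h=T/\gamma^d$ is a coordinate at $t+\varepsilon h$. By \eqref{Root}, $z_h=z/\gamma$ is a unit of $\O_{L_h}$ and $\ol z_h^{\,d}=\ol T_h$. Since $k(\ol z_h)$ has degree $d$ over $k(\ol T_h)$, it follows from \eqref{Bound} that $\Gal(L_h/E_h)=H$ and that the residue field of $L_h$ is $k(\ol z_h)$. Its separable degree is the prime-to-$p$ part of $d$, which proves (ii). This field has a single place above $\ol T_h=0$, with uniformizer $\ol z_h$. So, at the radius $t+\varepsilon h$, the stabilizer defined in \ref{Parameter} is again $H$, and $z_h$ is a parameter. As $\sigma(z_h)/z_h=\sigma(z)/z$, the left side of \eqref{Affine} is $\delta(t+\varepsilon h)$. This proves (i).

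Second, suppose that $K'/K$ is finite, and let $e$ be a large multiple of its ramification index. Take $h=1/e$, and for $K''$ a finite extension of $K'$ with value group $\frac1e\Z$. This is also the value group of $E_h$, whereas $w_h(z)=1/(de)$. By \eqref{Bound}, the extension $L_h/E_h$ has group $H$, ramification index $d$ and trivial residue extension, and $z$ is a uniformizer of $L_h$. By \eqref{ClassicalSwan} and \eqref{Affine}, the classical Swan conductor of $M|H$ for this extension is $e\delta(t)+\Sw^\beta(M)$. This number is therefore an integer. So is $2e\delta(t)+\Sw^\beta(M)$, by the same argument for $2e$, and (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{Main}.}\label{Proof}

\subsection{}
The local ring of $D_C$ at the origin is henselian with residue field $C$. Hence the \'etale cover $X_C\to D_C$ splits over a disc $v(\xi)\geq t_0$. For $t\geq t_0$, we then have $L=E$ over $C$, and $\delta(t)=0$.

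Let $t\in[0,t_0]$ be real. We apply \ref{Local} with $K'=C$, for $\varepsilon=1$ and, if $t>0$, for $\varepsilon=-1$. We obtain an open interval $U_t$ of $\R_{\geq0}$ containing $t$, on which $\delta$ is continuous, and affine on each side of $t$. Moreover, at every point of $U_t-\{t\}$, the residue extension has separable degree prime to $p$. By compactness, there is a finite set $\Sigma$ such that the $U_t$, $t\in\Sigma$, cover $[0,t_0]$. So $\delta$ is continuous on $\R_{\geq0}$, and affine on each of the finitely many components of $\R_{\geq0}-\Sigma$.

Now let $t\geq0$ be rational, and choose $K'$ and $T=\xi/a$ as in \ref{Setting}. By \ref{Comparison} and \ref{Local}(i) and (iii), we have
\[
\delta(t)=\sw_{\rm AS}(\F,t)\in\Q,\qquad
\frac{d}{dt}\delta(t+)=\Sw^\beta(M)=\varphi_s(\F,t)+\swr(\F,t)\in\Z.
\]
Each affine piece of $\delta$ thus has an integer slope and a rational constant term, so the break points are rational. This proves (i) and (ii). The function $\delta$ involves no choice (\ref{Delta}), and neither does $\swr(\F,\cdot)$, by \ref{Fields}. Hence the same is true of $\sw_{\rm AS}(\F,\cdot)$ and $\varphi_s(\F,\cdot)$.

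Finally, the residue extension at $t$ is the same over $K'$ and over $C$ (\ref{Fields}). If $t\notin\Sigma$, the group $\Gal(L/E)/I$ therefore has order prime to $p$. Since the action on $M^{(0)}$ factors through this group, $\swr(\F,t)=0$. Together with (ii), this proves (iii). \qed

\begin{exa}\label{Example}
Assume that $v(p)>1$, which includes the case where $K$ has characteristic $p$. Let $g:\Sp(K\{y\})\to D$ be given by
\[
\xi=(y^p+y^{p+1})^p+\pi y.
\]
This polynomial is monic with integral coefficients, and its derivative is $\pi$ times a unit of $\O_K\{y\}$. So $g$ is finite \'etale, and $\F=g_*\Lambda$ is lisse on $D$.

Take $t=0$ and $T=\xi$. Then $M$ is the permutation representation on the $E$-embeddings of $E(y)$ into $L$. The residue field of $E(y)$ is $k(\ol y)$. The separable closure of $k(\ol T)$ in it is $k(x)$, where
\[
x=\ol y^{\,p},\qquad\ol T=x^p+x^{p+1},\qquad{\rm d}\ol T/{\rm d}x=x^p.
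\]
The $I$-orbits of embeddings of $E(y)$ correspond to the embeddings of its maximal unramified subextension. Hence $M^{(0)}=M^I$ is the permutation representation attached to $k(x)/k(\ol T)$. There are two places above $\ol T=0$. The place $x=-1$ is unramified, and the place $x=0$ has ramification index $p$ and different exponent $p$. The conductor-discriminant formula \cite[VI, \S2]{Se1} gives
\[
\swr(\F,0)=p-(p-1)=1.
\]
By \eqref{Slope}, the right derivative of $\sw_{\rm AS}(\F,\cdot)$ at $0$ is $\varphi_s(\F,0)+1$.

The phenomenon is not confined to the endpoint $t=0$. If $K$ has characteristic $p$, the same polynomial defines a finite \'etale cover of the whole affine line, and replacing $\xi$ with $\xi/\pi$ gives a lisse sheaf on $D$ with $\swr(\F,1)=1$.
\end{exa}

\end{document}
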